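\documentclass[aip,apl,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\begin{document}

\title{Electrical conductivity of a quasi-three-dimensional nanowire network: \\ the linear law beyond the mean-field approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean-field approach predicts that the sheet conductivity of stacked nanowires grows linearly with their number density, provided that the number of contacts per wire saturates. We prove both the saturation and the linear order of growth, without a mean-field assumption, for hard wires of finite diameter that settle one by one under their own weight. The wires may be rigid or have any nonzero bending stiffness, and the ratio of the wire and junction resistances is arbitrary. The bounds are uniform in the sample size. The main step shows that every sufficiently thick layer of the deposit conducts by itself, whatever the pile underneath. In particular, the stacked network percolates at a finite density.
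\end{abstract}

\maketitle

Films of metallic nanowires (NWs) and carbon nanotubes are made by depositing elongated conductors at random onto an insulator. Their design requires knowing how much conductivity is gained by depositing more material. Theory usually addresses this question within a two-dimensional (2D) model, in which the conductors have zero width and every crossing is a junction.\cite{Benda2019,Jagota2020,Tarasevich2022} Real conductors lie on top of each other, and most crossings in a thick film are not junctions.

Let $l$ be the length of a wire, $n$ the number of wires per unit area, $R_\text{w}$ the resistance of a wire, and $R_\text{j}$ that of a junction. For isotropic orientations and $R_\text{w}\ll R_\text{j}$, the mean-field approach (MFA) gives the sheet conductivity\cite{Tarasevich2026,Source}
\begin{equation}\label{eq:MFA}
\sigma R_\text{j}=\frac{nl^2}{24}\,
\frac{\langle N_\text{j}\rangle^2-\langle N_\text{j}\rangle}{\langle N_\text{j}\rangle+1},
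\end{equation}
where $\langle N_\text{j}\rangle$ is the mean number of contacts per wire. In the 2D model, $\langle N_\text{j}\rangle=2nl^2/\pi$, so that $\sigma\propto n^2$. In simulations of a quasi-three-dimensional (Q3D) model with stacking, $\langle N_\text{j}\rangle$ saturates.\cite{Daniels2021} Tarasevich and Eserkepov\cite{Source} inserted this observation into Eq.~\eqref{eq:MFA} and concluded that $\sigma\propto n$. They also proposed a 2D model with memory, in which saturation is built into the contact rule.

Daniels\cite{Daniels2026} has since located the percolation threshold of Q3D sticks numerically, at $nl^2\approx6.85$. Stacks of wavy or flexible fibers have been simulated as well.\cite{Niskanen1994,Simoneau2015,Colasanti2016} On the analytical side, an upper bound is available for the 2D model,\cite{Jagota2020} while the effective-medium approximation for that model can be wrong by an order of magnitude.\cite{TarasevichEMA} We know of no lower bound on the conductivity of a stacked network, or even a proof that it percolates.

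Saturation alone cannot supply such a bound. Suppose, for example, that each new wire is joined only to the most recent wire that it crosses. Then $\langle N_\text{j}\rangle\to2$, and Eq.~\eqref{eq:MFA} predicts $\sigma R_\text{j}=nl^2/36$. Yet this network consists of finite trees at every density and is an insulator. A proof of the linear law must therefore use the way in which the wires settle.

We consider the following Q3D model, with lengths measured in units of $l$. The \emph{position} of a wire is its projection onto the substrate, a unit segment $p(s)$, $|s|\le1/2$. Positions arrive as a Poisson process with unit rate per unit area and uniform orientations, so time equals the number density. A wire has diameter $d$, and its axis has height $z(s)$. It must lie above the substrate and above every earlier wire $w$:
\begin{equation}\label{eq:constraints}
z(s)\ge \frac d2,\quad
z(s)\ge z_w(s')+\sqrt{d^2-|p(s)-p_w(s')|^2}
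\end{equation}
whenever the root is real. Subject to these constraints, it minimizes the sum of its gravitational and bending energies,
\begin{equation}\label{eq:energy}
W[z]=\int_{-1/2}^{1/2}\Big(z+\frac\gamma2\,z''^2\Big)\,\mathrm ds,
\end{equation}
and does not move afterwards. Here $0<\gamma\le\infty$ is the dimensionless stiffness. For $\gamma=\infty$, the profile is straight and its center is as low as possible. This is the settling rule of Refs.~\onlinecite{Daniels2021,Daniels2026}, except that a wire also excludes volume sideways.

A minimizer exists because the constraints are closed and convex and $W$ is convex and coercive on them. Two minimizers differ by a multiple of $s$, and we select the unique one with the smallest $|z(1/2)-z(-1/2)|$. Call a sequence of wires a \emph{chain} if it is ordered backward in time and consecutive centers are at most $2$ apart. For a time interval of length $T$, the mean number of chains of $k$ wires that start in an area $\mathcal A$ is at most
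\begin{equation}\label{eq:chains}
\mathcal A\,(4\pi T)^k/k!\,.
\end{equation}
Each profile therefore depends on finitely many earlier wires, and the model is well defined in the whole plane.

Equality in Eq.~\eqref{eq:constraints} is a \emph{contact}. Each pair of touching wires is joined, at one of its contacts, by a resistor $R_\text{j}>0$. Each wire is a uniform resistor $R_\text{w}\ge0$. The sample consists of the wires with centers in the strip $0\le y\le L$. Those with centers at $x\le0$ and at $x\ge L$ form two ideal electrodes, and $\sigma$ is the conductance between them.

\emph{Theorem. Let $0<d\le l/30$ and $0<\gamma\le\infty$. There are positive constants $c_1,c_2,n_0,L_0$, depending only on $d/l$ and $\gamma$, such that, for all $nl^2\ge n_0$ and $L\ge L_0l$,}
\begin{gather}
\mathbb P\big[\sigma(R_\text{w}+R_\text{j})\ge c_1nl^2\big]\ge1-e^{-c_1nlL},\label{eq:lower}\\
\mathbb E\,\sigma R_\text{j}\le\frac{\langle N_\text{j}\rangle}{4}\,n(l+d)^2\Big(1+\frac{2(l+d)}L\Big),\label{eq:upper}\\
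\langle N_\text{j}\rangle\le c_2.\label{eq:saturation}
\end{gather}

Thus, for any fixed resistances, the mean conductivity lies between two positive multiples of $n$, uniformly in $L$. The difficulty is that the surface of the pile may be arbitrarily rough and steep. All estimates below hold for every such surface.

We begin with a single wire. An \emph{object} is a wire or the substrate, the latter being the earliest object. The \emph{footprint} of a wire is the open set of points at distance less than $d/2$ from its position. The \emph{contact point} of a contact is $m=[p(s)+p_w(s')]/2$, or $m=p(s)$ for the substrate. The two \emph{halves} of a wire are $s\le0$ and $s\ge0$.

\emph{Lemma 1. (a) A contact point of a wire $v$ with an earlier object $w$ is not in the footprint of any wire that arrived between them. (b) Each half of a wire has a contact with an earlier object. (c) If a wire touches no member of a set $X$ of earlier wires, its profile is unchanged when the constraints due to $X$ are omitted. (d) A profile deviates from its chord by at most $f=1/(4\gamma)$.}

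For (a), suppose that the position of an intermediate wire has a point at distance $\alpha'<d/2$ from $m$. Let $w$ be a wire, and put $\alpha=|p(s)-m|\le d/2$. Applying Eq.~\eqref{eq:constraints} twice gives
\begin{align*}
z(s)-z_w(s')&\ge2\sqrt{d^2-(\alpha+\alpha')^2}\\
&\ge\sqrt{d^2-4\alpha^2}+\sqrt{d^2-4\alpha'^2}.
\end{align*}
The second step is the triangle inequality for two vectors of length $d/2$. The last root is positive, so there is no contact. If $w$ is the substrate, Eq.~\eqref{eq:constraints} gives $z(s)>d/2$ directly.

For (b), suppose that there is no contact with $s\ge0$. By compactness, the constraints hold with a positive gap for $s\ge-s_0$, for some $s_0>0$. Subtracting a small positive multiple of $s+s_0$ from $z$ preserves the constraints and lowers $W$, which is impossible. The other half is treated in the same way.

For (c), the constraints due to $X$ hold with a positive gap. If the profile selected without them were different, a small step toward it would be admissible. By convexity, this step would lower $W$, or keep $W$ and lower $|z(1/2)-z(-1/2)|$.

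For (d), let $\gamma<\infty$ and $J^2=\int z''^2\,\mathrm ds$. The deviation from the chord is at most $J/4$. The chord raised by $J/4$ is admissible and has energy at most $\int z\,\mathrm ds+J/2$. Hence $\gamma J^2\le J$, which completes the proof.

Divide the plane into square \emph{cells} of side $d/4$ and area $q=d^2/16$. The footprint of a wire contains the whole cell in which its center lies. Let $k_0$ be the largest number of cells that meet a disk of radius $2$, and put $\delta=1/(2k_0^2)$.

A cell is \emph{accessible} for a set $X$ of objects if at least a fraction $\delta$ of the positions centered in it would produce a contact with $X$, were a wire dropped there now. By Lemma~1(b), every cell is accessible for $X$ or for its complement. A contact of a new wire with $w$ is \emph{weak} if, just before the arrival, the cell containing the new center was not accessible for $\{w\}$.

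\emph{Lemma 2. Given the pile at the arrival of $w$, the mean number of later wires that touch $w$ is at most $k_0^2$. The mean number that make a weak contact with $w$ is at most $1/2$.}

Indeed, all contact points on $w$, and the centers of all wires touching it, lie in at most $k_0$ cells. Once each of these cells has received a new center, Lemma~1(a) forbids further contacts. The mean waiting time for this is at most $k_0/q$. Until then, touching wires arrive at a rate of at most $k_0q$, and those making weak contacts at a rate of at most $k_0q\delta$. This proves the lemma.

Lemma~2 gives Eq.~\eqref{eq:saturation} with $c_2=2k_0^2$. To obtain Eq.~\eqref{eq:upper}, recall that $\sigma$ is the minimum dissipated power over potentials equal to $0$ and $1$ on the electrodes. Give a wire with center abscissa $x$ the constant potential $\min[1,\max(0,x/L)]$. There are $n\langle N_\text{j}\rangle/2$ junctions per unit area. The centers of touching wires are at most $l+d$ apart, so by isotropy the mean squared potential drop is at most $(l+d)^2/(2L^2)$. A junction contributes only if its older wire is centered in a rectangle of area $L[L+2(l+d)]$. Equation~\eqref{eq:upper} follows.

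The lower bound rests on the possibility of joining two parts of the surface, which we establish next. A compact set $K$ is \emph{coated} by a set $X$ of wires if their footprints cover all points within distance $d/2$ of $K$. Lemma~1(a,b) has the following consequence:

\begin{quote}
($*$) A new wire with a half in $K$ touches, on that half, a member of $X$ or a wire that arrived after a member of $X$.
\end{quote}

A \emph{schedule} is a finite list $O_1,\dots,O_k$ of sets of positions with positive arrival rates $|O_i|$. Suppose that their centers lie in a disk of area $\mathcal A$. The probability that exactly $k$ wires land in this disk in unit time, the $i$th one in $O_i$, is
\begin{equation}\label{eq:schedule}
e^{-\mathcal A}\,|O_1|\cdots|O_k|/k!>0.
\end{equation}

\emph{Lemma 3. Let $Z_0\subset H$ be open sets, with the closure of $Z_0$ compact and coated. Let $Z_{i+1}$ be the union of all unit segments in $H$ that have a half in $Z_i$. Any compact $K\subset Z_i$ can be coated by a schedule in which every wire lies in $H$ and has a half in a previously coated set. The schedule depends only on $Z_0$, $H$, $K$, and $i$.}

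The sets $Z_i$ are open, and the case $i=0$ is trivial. Let $K\subset Z_{i+1}$, and let $m$ be within $d/2$ of $K$. Then $m$ is within $d/2$ of a segment in $H$ with a half in $Z_i$. After a small translation of this segment, the distance is strictly less than $d/2$. Hence there is an open set of positions in $H$ whose footprints all contain a fixed neighborhood of $m$, and each of which has a half in a fixed compact subset of $Z_i$. Finitely many such neighborhoods cover all the points $m$. We first coat the union of the corresponding compact subsets, by induction, and then append the corresponding sets of positions. This proves the lemma.

\emph{Lemma 4. There are constants $D\ge8$ and $c_0>0$ with the following property. Take any pile, any set $X$ of its objects, and cells $Q,Q'$ whose centers are a distance $r\in[D,2D]$ apart. Let $Q$ be accessible for $X$, and $Q'$ for its complement. Then, with probability at least $c_0$, the wires arriving in the next unit of time within distance $3D$ of the center of $Q$ include a connected group that touches both $X$ and its complement.}

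We construct a schedule in three steps, and require that no other wire land in this disk.

The first step coats a thin rectangle. Put $\eta=\delta d/100$, and divide the orientations into $\lceil1/\eta\rceil$ equal intervals. In one of them, at least a fraction $\delta$ of the positions centered in $Q$ would touch $X$. Take coordinates $(x,y)$ at the center of $Q$, with $x$ along the middle direction of this interval. Along any position in the interval, $y$ differs from its value at the center by less than $\eta$.

Split the positions that would touch $X$ into three parts of equal measure, according to the ordinate of the center. For a uniform point of $Q$, this ordinate has probability density less than $6/d$. The middle part therefore spans a range of width at least $\delta d/18>5\eta$. Let $y_0$ be the midpoint of this range.

Drop one wire from the lowest part and then one from the highest. Each of these parts has an arrival rate of at least $q\delta/(3\lceil1/\eta\rceil)$. The first wire touches $X$. By Lemma~1(c), the second touches the first or $X$. Their positions lie below $y_0-\eta$ and above $y_0+\eta$, respectively. Both span $|x|\le0.45$, and their ordinates differ by less than $d$. Hence they coat the rectangle
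\begin{equation}\label{eq:seed}
|x|\le3/8,\qquad |y-y_0|\le\eta.
\end{equation}
We do the same at $Q'$ for the complement of $X$.

The second step enlarges the coated regions. Apply Lemma~3 with $H$ equal to the plane and $Z_0$ the interior of the rectangle~\eqref{eq:seed}. The sets $Z_i$ increase. By sliding segments along their own direction, we see that their union contains the strip $|y-y_0|<\eta$, and then every line that meets this strip in a chord longer than $1$. The union is thus the whole plane.

Consequently, one fixed schedule, moved rigidly with the rectangle, coats the disk of radius $3$ about its center. Choose $D_0\ge3$ so that all wires used so far lie within $D_0$ of the center of their cell, and put $D=2D_0+2$.

Now take new coordinates in which the centers of $Q$ and $Q'$ are $(\mp r/2,0)$. Apply Lemma~3 with
\[
H=(-r/2-1,\,-1/4)\times(-2d,2d)
\]
and $Z_0=H\cap\{x<-r/2+1\}$. Horizontal sliding exhausts $H$, so we can coat $K_-=[-1,-5/16]\times[-d,d]$. In the same way, we coat its mirror image $K_+$ on the right.

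The third step builds a bridge. Put $\varepsilon=d/20$ and $k=2+\lceil10f/d\rceil$. Drop the following wires in the order listed, each with its ends within $\varepsilon$ of the ends of the given segment:
\begin{align*}
\text{two left guards:}&\quad[-7/8,\,1/8]\times\{\pm d/2\},\\
\text{two right guards:}&\quad[-1/8,\,7/8]\times\{\pm d/2\},\\
A:&\quad[-7/8,\,1/8]\times\{0\},\\
B_1,\dots,B_k:&\quad[-1/8,\,7/8]\times\{0\},\\
C:&\quad[-3/4,\,1/4]\times\{0\}.
\end{align*}
Call $A$, the left guards, and the wires built up from $Q$ \emph{left} wires. Call the $B_i$, the right guards, and the wires built up from $Q'$ \emph{right} wires.

Every left wire after the first two has a half that lies in $x\le-1/4$ and in a set coated by left wires. For $A$ and the left guards, this set is $K_-$. All right wires lie in $x\ge-1/8-\varepsilon$, more than $d$ away from that half. By ($*$), each such left wire touches an earlier left wire. Hence all left wires are connected to $X$. Likewise, all right wires are connected to its complement. It remains to show that $C$ touches both $A$ and some $B_i$.

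A contact point of $C$ has $|y|\le d/2+\varepsilon$. It is covered by $A$ or $B_1$ if $|y|<d/2-\varepsilon$, and by a guard otherwise. By Lemma~1(a), $C$ touches nothing older than the guards. A contact point with a guard would have $|y|\le d/4+\varepsilon$ and would be covered by $A$ or $B_1$, so it is excluded too. The left half of $C$ is more than $d$ away from every $B_i$, and therefore touches $A$. Suppose that $C$ touches no $B_i$. Then its right half also touches $A$.

Let $\xi$ be the horizontal coordinate along $A$, and let $z=h+a\xi$ be the chord of $A$. Put
\[
g=z-h-a\xi,\qquad\kappa=\sqrt{1+a^2},\qquad d'=\sqrt3\,d/2.
\]
On the axis of $A$, we have $|g|\le f$. Take points $P$ and $P'$ on the axes of a later and an earlier wire among $A,B_i,C$, lying over the range of $A$, with $\xi(P')=\xi(P)+\tau$ and $|\tau|\le d'$. Their horizontal separation across $A$ is at most $4\varepsilon<d/2$, so Eq.~\eqref{eq:constraints} gives
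\begin{equation}\label{eq:step}
g(P)-g(P')\ge\sqrt{d'^2-\tau^2}+a\tau.
\end{equation}
The right-hand side equals $d'$ for $\tau=0$, and $\kappa d'$ for $\tau=ad'/\kappa$.

Write $g_C(s)$ for the value of $g$ on the axis of $C$, with $s$ increasing to the right. The point $s=1/4$ lies within $\varepsilon$ of the origin in projection. Descend from it through $B_k,\dots,B_1$ to $A$, using $\tau=ad'/\kappa$ in three steps and $\tau=0$ in the other $k-2$. The total shift is at most $3d'<0.09$, so all these points exist. We obtain
\begin{equation}\label{eq:high}
g_C(1/4)\ge3\kappa d'+(k-2)d'-f>2\kappa d+7f.
\end{equation}

On the other hand, $|\nabla g|=\kappa$, and touching axis points are a distance $d$ apart. Thus $g_C\le\kappa d+f$ at the contacts with $A$ on both halves of $C$. By Lemma~1(d), $g_C$ is within $f$ of an affine function $\bar g$. Hence $\bar g(0)\le\kappa d+2f$. Equation~\eqref{eq:step} with $\tau=0$ gives $g_C(-1/4)\ge-f$, so $\bar g(-1/4)\ge-2f$. Therefore
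\[
g_C(1/4)\le2\bar g(0)-\bar g(-1/4)+f\le2\kappa d+7f,
\]
which contradicts Eq.~\eqref{eq:high} for every slope $a$. So $C$ touches some $B_i$.

Finally, $r$ takes finitely many values. For each of them, the length of the schedule is fixed, and its rates have lower bounds independent of the pile. Equation~\eqref{eq:schedule} gives $c_0>0$, and Lemma~4 is proved.

We now turn this small probability into a probability close to one. Repeated merging of clusters is known from work on adding independent random bonds to a subgraph of a lattice.\cite{BHS2000,BT2017} That work does not apply directly, since here the added bonds depend on the existing pile, and a cluster can be buried without ever merging.

Let $\Lambda(\rho)$ be the square of half-side $\rho$ about the origin. For large $b$, put
\begin{equation}\label{eq:scales}
\lambda=\lceil\ln^2b\rceil,\qquad T=\lambda+3\lambda^3,\qquad\mu=2\lambda^4.
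\end{equation}
Start with any pile at time $0$. The wires that arrive during $(0,T]$ form a \emph{layer}. Let $\Gamma$ be the contact graph of the wires of this layer centered in $\Lambda(2b)$. We call this block \emph{good} if the following hold:

(i) every cell meeting $\Lambda(2b+2)$ receives a center in every open subinterval of $(0,T]$ of length $\lambda$;

(ii) no chain of $\lambda^4$ wires of the layer starts in $\Lambda(2b)$;

(iii) $\Gamma$ has at most $32b^2T$ wires;

(iv) all wires that arrive in $\Lambda(b)$ during $(T-\lambda,T]$ belong to one cluster of $\Gamma$.

Under (ii), chains in the layer that start in $\Lambda(2b)$ move by less than $\mu$. For large $b$, goodness therefore depends only on the initial pile and on the arrivals in $\Lambda(3b)$.

\emph{Lemma 5. As $b\to\infty$, the probability that the block is good tends to one, uniformly in the initial pile.}

Condition (iii) follows from the Poisson law of large numbers. Let $\mathcal E$ be the event that (i) and (ii) hold and that no sequence of $\lambda$ successive weak contacts, followed backward in time, ends at a wire of $\Gamma$.

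Condition (i) fails with probability at most a polynomial in $b$ times $e^{-q\lambda/3}$. Equation~\eqref{eq:chains} controls (ii). By repeated use of Lemma~2, the mean number of the weak sequences is at most $16b^2T\,2^{-\lambda}$. Hence $\mathbb P(\mathcal E^c)$ decays faster than any power of $b$. On $\mathcal E$, Lemma~1(a) shows that a wire of $\Gamma$ arriving at a time $t>\lambda$ rests only on wires that arrived after $t-\lambda$.

We proceed in rounds $i=0,\dots,\lambda$, with
\[
t_i=\lambda+3\lambda^2i,\qquad\rho_i=2b-3\mu i.
\]
Note that $t_\lambda=T$ and, for large $b$, $\rho_\lambda\ge b$. The \emph{roots} of round $i$ are the wires that arrive in $\Lambda(\rho_i)$ during $(t_i-\lambda,t_i]$. Group them into \emph{classes} according to the clusters of $\Gamma$ at time $t_i$. Let $Y_i$ be the number of classes if there are at least two, and $0$ otherwise. It suffices to prove that $\mathbb EY_\lambda\to0$.

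The \emph{parent} of a wire is the latest of the earlier wires that it touches. From a wire arriving after $t_i$, follow parents back to the first one that arrived by $t_i$. If this is a root, assign the wire to the \emph{family} of that root's class. Roots belong to the family of their own class. Families are disjoint, and membership never changes.

On $\mathcal E$, consider a wire that arrives in $\Lambda(\rho_i-\mu)$ during $(t_i,T]$. This wire and every earlier object that it touches belong to families, and their parents connect them to roots within $\Gamma$. Indeed, each backward step takes less than $\lambda$, and the total displacement is less than $\mu$.

Let $\mathcal Q_i$ be the set of cells that meet $\Lambda(\rho_i-2\mu)$. For each class $\beta$, start an \emph{attempt} at the first time in $[t_i,t_{i+1}-1]$, if any, at which one cell of $\mathcal Q_i$ is accessible for the family of $\beta$ and one is accessible for its complement.

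These two cells can be chosen at a distance in $[D,2D]$. To see this, call cells at such a distance partners. For large $b$, any two neighboring cells of $\mathcal Q_i$ have a common partner in $\mathcal Q_i$, so the graph of partners is connected. If no suitable pair existed, every partner of a cell accessible for the family would be accessible only for the family. This would then hold for all cells, a contradiction.

By Lemma~4 and the strong Markov property, an attempt succeeds in building a bridge with conditional probability at least $c_0$. For large $b$, the bridge lies in $\Lambda(\rho_i-\mu)$. On $\mathcal E$, it therefore joins $\beta$ to another class by time $t_{i+1}$. Let $F_i$ be the number of attempts that are started and fail, with $F_i=0$ if $Y_i=0$. Then
\begin{equation}\label{eq:fail}
\mathbb EF_i\le(1-c_0)\,\mathbb EY_i.
\end{equation}
No independence between attempts is needed.

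We claim that, on $\mathcal E$,
\begin{equation}\label{eq:halving}
Y_{i+1}\le(Y_i+F_i)/2.
\end{equation}
Assume that $Y_{i+1}\ge2$. The clusters that define the classes of round $i+1$ are disjoint, and each contains at least one class of round $i$. Suppose that one of them contains only the class $\beta$. We show that an attempt was started for $\beta$.

Take a root of round $i+1$ in this cluster, and follow its parents to the first wire that arrived by $t_{i+1}-1$. The next $\lambda$ parent contacts were made in $\Lambda(\rho_i-2\mu)$ after time $t_{i+1}-1-\lambda-\lambda^2>t_i$. One of them is not weak. Just before that contact, a cell of $\mathcal Q_i$ was accessible for the family of $\beta$. The same argument, applied to another class of round $i+1$, gives a time in $[t_i,t_{i+1}-1]$ at which a cell was accessible for the complement of this family.

If no attempt had been started, then at each time either all cells of $\mathcal Q_i$ would be accessible only for the family, or all only for its complement. Both situations would have to occur. But a single arrival affects only cells within distance $2$, and cannot turn one situation into the other. So an attempt was started, and it failed because $\beta$ did not merge.

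Thus at most $F_i$ of the clusters contain only one old class, and the others contain at least two. This proves Eq.~\eqref{eq:halving}.

Outside $\mathcal E$, we bound $Y_{i+1}$ by the number $|\Gamma|$ of wires in $\Gamma$. Iterating Eqs.~\eqref{eq:fail} and~\eqref{eq:halving} gives
\[
\mathbb EY_\lambda\le16b^2T\Big(1-\frac{c_0}2\Big)^\lambda
+\frac2{c_0}\sqrt{\mathbb E|\Gamma|^2\;\mathbb P(\mathcal E^c)}.
\]
Both terms tend to zero, and Lemma~5 is proved.

The last step converts good blocks into conductance by the classical method of disjoint crossings.\cite{GK1984,CC1986} Fix $b$ so that a block is bad with probability at most $256^{-72}$, and let $L\ge10b$. Place translated blocks at the points $(ib,i'b)$ with
\[
0\le i\le\lceil L/b\rceil,\qquad2\le i'\le\lfloor L/b\rfloor-2.
\]
This array has $M=\lfloor L/b\rfloor-3$ rows and at most $2M$ columns, and all its graphs $\Gamma$ lie in the sample. Given the initial pile, blocks whose index pairs are congruent modulo $6$ are independent.

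Consider self-avoiding paths of $k\ge M$ blocks from the top to the bottom, with diagonal steps allowed. There are at most $2M8^k$ of them. If more than half of such a path is bad, one of the $36$ congruence classes contains at least $k/72$ of its bad blocks. This has probability at most $2^k256^{-k}$. Summing over paths and over $k$, we find that, except with probability $4^{-M}$, at least half of every such path is good.

Any set of blocks that meets all nearest-neighbor paths from left to right contains a path of the above kind.\cite{Kesten1982} Hence at least $M/2$ good blocks must be removed to destroy all good paths from left to right. By Menger's theorem, there are at least $M/2$ disjoint good paths from left to right.

Take any potential equal to $0$ and $1$ on the electrodes. For a good block $e$, let $P_e$ be the power dissipated in the wires and junctions of its graph $\Gamma$. Let $I_e$ be the interval spanned by the potential on the cluster in (iv). By (iii), any two points of this cluster are joined by a path of resistance at most
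\[
R_*=32b^2T(R_\text{w}+R_\text{j}).
\]
The Cauchy--Schwarz inequality gives $|I_e|^2\le R_*P_e$.

By (i) and (iv), the clusters of neighboring good blocks share a wire, and those in the first and last columns contain electrode wires. The intervals $I_e$ along each good path therefore cover $[0,1]$. Let $P$ be the power dissipated in the wires of the layer and the junctions between them. Each wire belongs to at most $25$ blocks, so
\[
\frac M2\le\sum_e|I_e|\le\sqrt{2M^2\cdot R_*\cdot25P},
\qquad P\ge\frac1{200R_*}.
\]

A deposit of density $n\ge T$ contains $\nu=\lfloor n/T\rfloor$ successive layers. They share no wires, so their powers add. For each layer, the disjoint paths fail to exist with probability at most $4^{-M}$, conditionally on all earlier layers. More than half of the layers fail with probability at most $2^\nu4^{-M\nu/2}$. Hence
\begin{equation}\label{eq:final}
\mathbb P\Big[\sigma\ge\frac{\nu}{400R_*}\Big]\ge1-2^{-(M-1)\nu}.
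\end{equation}
Since $\nu\ge n/(2T)$ and $M-1\ge L/(2b)$, this is Eq.~\eqref{eq:lower} with $n_0=T$ and $L_0=10b$. The theorem is proved.

The linear law predicted in Ref.~\onlinecite{Source} thus holds, as an order of growth, for the Kirchhoff conductance of a stacked network. Saturation follows from excluded volume and need not be assumed. Equation~\eqref{eq:lower} also shows that, for $nl^2\ge n_0$, the probability of a spanning cluster tends to one exponentially fast in $L$. Flexibility does not produce an exponent between $1$ and $2$ at high density: for any nonzero diameter and stiffness, the quadratic law can describe only a bounded range of densities.

The result has limitations. The constants $c_1$ and $n_0$ come from rare configurations and are not useful numerically, and we have not shown that $\sigma/n$ converges. As in the usual Q3D models, the projection of a wire is held fixed while it settles, so sliding and rolling are neglected. The proof also uses the finite width of the footprint, and does not cover the idealization in which supports are sought only at crossings of the projected axes.\cite{Daniels2026} For rigid wires with about four contacts each, Eq.~\eqref{eq:upper} bounds $\sigma R_\text{j}/(nl^2)$ by about $1$, while the MFA gives $0.1$. The exact coefficient remains to be determined.

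\end{document}
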